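\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Zs}{\mathscr{Z}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
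\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}

\title[Lattice cohomology and coherent cohomology]
{A short comparison of lattice sheaf cohomology and coherent cohomology for hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"ucksch stated a K\"unneth formula comparing Yuzvinsky's lattice sheaf
cohomology of a hyperplane arrangement with the cohomology of the sheaf of
logarithmic vector fields on punctured affine space.
We show that this theorem is false in the stated generality, and we give a short
proof of it for every arrangement for which it is true. These are exactly the
locally free arrangements whose top lattice cohomology vanishes.
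For arbitrary arrangements we replace the formula by a filtration with one
quotient for each flat. This decides the formula in each degree and characterizes
the projective dimension of the derivation module.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ac$ be a finite set of linear hyperplanes in $V=\KK^\ell$, where $\KK$ is
any field and $\ell\geq 2$. Put $S=\KK[x_1,\ldots,x_\ell]$ and let $D=D(\Ac)$ be the
$S$-module of logarithmic vector fields along $\Ac$. If $D$ is free, $\Ac$ is
called free. We write $L$ for the set of flats of $\Ac$, ordered by inclusion, and
$\Ac_X$ for the set of hyperplanes containing a flat $X$. Unless we say otherwise,
$\Ac$ is essential, that is, $0$ is a flat. We set $L_0=L\setminus\{0\}$ and call
$\Ac$ locally free if $\Ac_X$ is free for every $X\in L_0$.

\bigskip

Following work of Solomon and Terao \cite{ST} on local functors, Yuzvinsky
\cite{Yuz91,Yuz93} treated the modules $D(\Ac_X)$ as the stalks of a sheaf $\Ds$
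on the poset of flats. For locally free $\Ac$ he proved that freeness is
equivalent to the vanishing of $H^n(L_0,\Ds)$ for $0<n<\ell-1$.
Horrocks' splitting criterion for vector bundles \cite{Hor} has the same form, and
Yoshinaga \cite[Prob.~1.49]{Yos} asked how the two cohomology theories are related.

M\"ucksch \cite{Mue} proposed the following answer. Let $\mf=(x_1,\ldots,x_\ell)$
and $\Xf=\Spec S\setminus\{\mf\}$, write $\wt M$ for the sheaf on $\Xf$ defined by
an $S$-module $M$, and abbreviate
\[
  T^n=\bigoplus_{i+j=n}H^i(L_0,\Ds)\otimes_S H^j(\Xf,\Os_\Xf).
\]
His main theorem \cite[Thm.~1.1]{Mue} asserts, for every $\Ac$, isomorphisms of
$S$-modules
\begin{equation*}
  H^n(\Xf,\wt D)\simeq T^n \qquad (n\neq \ell-1) \tag{K$_n$}
\end{equation*}
and an exact sequence of $S$-modules
\begin{multline*}
  0\to T^{\ell-1}\to H^{\ell-1}(\Xf,\wt D)\\
  \to \Tor_1^S\bigl(H^1(L_0,\Ds),H^{\ell-1}(\Xf,\Os_\Xf)\bigr)\to 0. \tag{E}
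\end{multline*}
For $n<\ell-1$, (K$_n$) says that $H^n(\Xf,\wt D)\simeq H^n(L_0,\Ds)$.

\bigskip

The purpose of this note is to give a simple proof of this comparison.
\emph{It cannot be proved as stated, because both assertions have counterexamples
over every field.} For the arrangement $xyz(x+y+z)w=0$ in $\KK^4$, the module
$H^2(\Xf,\wt D)$ is not finitely generated, while $H^2(L_0,\Ds)=0$. For three lines
in $\KK^2$ there is no sequence (E). Both examples are checked in
Section~\ref{sec:examples}. Our first theorem is the corrected statement.

\begin{theorem}\label{thm:main}
Let $\Ac$ be essential.
\begin{itemize}
\item[i)] \textup{(K$_n$)} holds for $n>\ell-1$. If $\Ac$ is locally free, it holds
for all $n\neq\ell-1$, and in particular
\[
  H^n(\Xf,\wt D)\simeq H^n(L_0,\Ds)\quad\text{for } n<\ell-1.
\]
\item[ii)] A sequence \textup{(E)} exists if and only if $H^{\ell-1}(L_0,\Ds)=0$.
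\end{itemize}
\end{theorem}

The proof rests on one observation: an explicit homotopy shows that the \v Cech
complex of $\Ds$ is a resolution of $D$ away from the origin. We need no K\"unneth
theorem and no tensor product of resolutions.

\bigskip

The same complex gives the relationship for all arrangements. For $X\in L$ put
$L_X=\{Y\in L\mid Y\supsetneq X\}$; for $X=0$ this is $L_0$. Let
$\wt H^{-1}(L_X,\Ds)$ and $\wt H^0(L_X,\Ds)$ be the kernel and the cokernel of the
restriction $D(\Ac_X)\to H^0(L_X,\Ds)$, and let $\wt H^i=H^i$ for all other $i$.
Number the flats $X_0,\ldots,X_r$ in order of nondecreasing dimension.

\begin{theorem}\label{thm:filtration}
Let $\Ac$ be any arrangement, essential or not, and let $n\in\ZZ$. The local
cohomology module $H^{n+1}_\mf(D)$, which is $H^n(\Xf,\wt D)$ for $n>0$, has
submodules $0=F_{-1}\subseteq F_0\subseteq\cdots\subseteq F_r=H^{n+1}_\mf(D)$ with
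\[
  F_k/F_{k-1}\simeq
  H^{\dim X_k}_\mf\bigl(\wt H^{\,n-\dim X_k}(L_{X_k},\Ds)\bigr).
\]
This quotient vanishes if and only if $\wt H^{\,n-\dim X_k}(L_{X_k},\Ds)$ does.
If it is nonzero and $X_k\neq0$, it has infinite dimension over $\KK$.
For essential $\Ac$ and $n>0$ we have $F_0\simeq H^n(L_0,\Ds)$, and this module
has finite dimension.
\end{theorem}

Thus $H^n(L_0,\Ds)$ is the contribution of the origin to $H^n(\Xf,\wt D)$, and
the other flats may contribute as well. It follows that Theorem~\ref{thm:main} is
sharp.

\begin{corollary}\label{cor:sharp}
Let $\Ac$ be essential. Then \textup{(K$_0$)} holds, and for $0<n<\ell-1$ the
following are equivalent:
\begin{itemize}
\item[a)] \textup{(K$_n$)} holds;
\item[b)] $H^n(\Xf,\wt D)$ has finite dimension over $\KK$;
\item[c)] $H^{n-\dim X}(L_X,\Ds)=0$ for all flats $X$ with $0<\dim X<n$.
\end{itemize}
The full statement of \cite[Thm.~1.1]{Mue} holds for $\Ac$ if and only if $\Ac$ is
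locally free and $H^{\ell-1}(L_0,\Ds)=0$.
\end{corollary}

\begin{remark}
By \cite[no.~69]{Ser}, $H^n(\Xf,\wt D)$ is the direct sum of the $n$-th cohomology
groups of all twists of the sheaf defined by $D$ on $\PP^{\ell-1}$. So these
results also give the comparison with projective space asked for by Yoshinaga.
\end{remark}

The characterization of the projective dimension in \cite[Thm.~1.5]{Mue} fails for
the arrangement in $\KK^4$ above. It becomes correct when all flats are taken into
account.

\begin{corollary}\label{cor:pd}
Let $\Ac$ be any arrangement, essential or not, and let $p\geq0$. Then
$\pd D\leq p$ if and only if
\[
  H^i(L_X,\Ds)=0\quad\text{for all } X\in L \text{ and } 0<i<\codim X-1-p.
\]
\end{corollary}

The case $p=0$ recovers Yuzvinsky's criterion \cite{Yuz91,Yuz93}.

\bigskip

Several ideas come from earlier work. The \v Cech complex of the principal open
cover is used as in \cite{Mue}. The homotopy in Lemma~\ref{lem:key} is an explicit
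form of the local property of $\Ds$, see \cite[Prop.~6.6]{ST} and
\cite[Lem.~2.3]{Mue}. That lemma is close to Yuzvinsky's results on the cohomology
of local sheaves \cite{Yuz91}, and we claim no novelty for it.
Theorem~\ref{thm:filtration} has the shape of Hochster's formula for
Stanley--Reisner rings and of its extensions to posets by Brun, Bruns and R\"omer
\cite{BBR} and by \`Alvarez Montaner, Boix and Zarzuela \cite{ABZ}. These papers
also obtain such formulas from degeneration arguments. The hypotheses of
\cite{BBR} do not hold here, as the stalks of $\Ds$ all have the same dimension and
need not be Cohen--Macaulay. A related freeness criterion, based on a different
complex, is due to DiPasquale \cite{DiP}. No result of these papers is used in our
proofs.

\bigskip

Section~\ref{sec:prelim} fixes notation and lists the textbook facts we need.
Section~\ref{sec:lattice} introduces the \v Cech complexes and the homotopy.
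Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and
Theorem~\ref{thm:filtration} and its corollaries in Section~\ref{sec:filtration}.
Section~\ref{sec:examples} contains the examples, and in Section~\ref{sec:remarks}
we locate the error in \cite{Mue}.

\section{Recollection and preliminaries}\label{sec:prelim}

In this section and the next, $\Ac$ need not be essential.

\subsection{Hyperplane arrangements}

Our terminology follows \cite{OT}, except that flats are ordered by inclusion.
A flat is an intersection of members of $\Ac$; the empty intersection is $V$.
Choose a linear form $\alpha_H$ with kernel $H$ for each $H\in\Ac$. For
$\Bc\subseteq\Ac$, the module $D(\Bc)$ is the kernel of
\begin{equation}\label{eq:D}
  \Der_\KK(S)=S^\ell\longrightarrow\bigoplus_{H\in\Bc}S/\alpha_HS,
  \qquad \theta\longmapsto(\theta(\alpha_H))_H .
\end{equation}
It is finitely generated and graded. The ideal $\pp_X\subseteq S$ of a flat $X$ is
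generated by the forms $\alpha_H$ of any set of hyperplanes with intersection $X$.
The smallest flat containing $X$ and $Y$ is denoted by $X\vee Y$. It satisfies
$\Ac_{X\vee Y}=\Ac_X\cap\Ac_Y$.

\subsection{Local cohomology}

The facts (L1)--(L4) below are standard, see \cite[\S\S3.5, 3.6]{BH} and
\cite{Hours}. Let $\check C=\bigotimes_{i=1}^\ell(S\to S_{x_i})$. This is a complex
of flat modules in degrees $0,\ldots,\ell$, and
$H^n_\mf(M)=H^n(M\otimes_S\check C)$ for every $S$-module $M$. These modules do not
depend on the choice of coordinates.

\begin{itemize}
\item[(L1)] We have $H^n(\Xf,\wt M)\simeq H^{n+1}_\mf(M)$ for $n>0$. The map
$M\to H^0(\Xf,\wt M)$ has kernel $H^0_\mf(M)$ and cokernel $H^1_\mf(M)$.

\item[(L2)] For $M$ finitely generated and graded, and $p\geq0$, we have
$\pd M\leq p$ if and only if $H^n_\mf(M)=0$ for all $n<\ell-p$. For $p=0$ this means
that $M$ is free.

\item[(L3)] Let $X$ be a flat of dimension $d$ and write
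$S/\pp_X=\KK[t_1,\ldots,t_d]$. Then $H^n_\mf(S/\pp_X)=0$ for $n\neq d$. The module
$E_X:=H^d_\mf(S/\pp_X)$ is the quotient of $\KK[t_1^{\pm1},\ldots,t_d^{\pm1}]$ by the
span of the monomials having some nonnegative exponent.

\item[(L4)] For a bounded complex $M^\bullet$ put
$H^n_\mf(M^\bullet)=H^n(M^\bullet\otimes_S\check C)$. Since $\check C$ is flat, short
exact sequences of complexes give long exact sequences, and the double complex has
a spectral sequence $H^a_\mf(H^b(M^\bullet))\Rightarrow H^{a+b}_\mf(M^\bullet)$.
\end{itemize}

We use (L4) only in Section~\ref{sec:filtration}, where the spectral sequences have
a single nonzero row or column.

Put $E=E_V$. By (L1) and (L3), $H^j(\Xf,\Os_\Xf)$ is $S$ for $j=0$, is $E$ for
$j=\ell-1$, and is zero otherwise. By (L3), $\check C$ is a flat resolution of $E$,
so
\begin{equation}\label{eq:tor}
  \Tor_j^S(M,E)\simeq H^{\ell-j}_\mf(M).
\end{equation}
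We also read off from (L3) that $E_X\neq0$, that $E_X$ has infinite dimension for
$X\neq0$, and that $\pp_XE_X=0$. A linear form which does not vanish on $X$ acts
surjectively on $E_X$, because it can be taken as $t_1$.

\begin{definition}
A module is \emph{built from} a family of modules if it has a finite filtration,
possibly of length zero, whose successive quotients are isomorphic to members of
the family.
\end{definition}

\begin{lemma}\label{lem:built}
Let $X$ be a flat.
\begin{itemize}
\item[i)] If $N$ is built from $s$ copies of $S/\pp_X$, then $H^n_\mf(N)=0$ for
$n\neq\dim X$, and $H^{\dim X}_\mf(N)$ is built from $s$ copies of $E_X$.
\item[ii)] If $M$ is built from modules $E_Y$ with $Y\not\subseteq X$, and $N$ is
built from $E_X$, then $\Hom_S(M,N)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part i) follows from (L3) and the long exact sequence, by induction on $s$.
In ii), left exactness of $\Hom$ reduces us to $M=E_Y$ and $N=E_X$. A linear form
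vanishing on $X$ but not on $Y$ acts surjectively on $E_Y$ and as zero on $E_X$.
So every homomorphism $E_Y\to E_X$ is zero.
\end{proof}

\subsection{Sheaves on posets}\label{ssec:posets}

The open subsets of $L$ are the unions of the principal open sets
$U_X=\{Y\in L\mid Y\supseteq X\}$. The sheaf $\Ds$ is given by $\Ds(U_X)=D(\Ac_X)$,
with inclusions as restriction maps. Each $L_X$ is open in $L$.

Taking sections over $U_X$ is the same as taking the stalk at $X$, which is exact.
Hence sheaves have no higher cohomology on $U_X$. Moreover
$U_X\cap U_Y=U_{X\vee Y}$. Leray's theorem \cite[Thm.~10.79]{Rot} says that a cover
whose finite intersections have no higher cohomology computes sheaf cohomology.
It therefore applies to any cover of an open subset of $L$ by a family of principal
open sets.

\section{Sheaves on the intersection lattice}\label{sec:lattice}

Recall that the flats $X_0,\ldots,X_r$ have nondecreasing dimension. Thus $X_0$ is
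the intersection of all hyperplanes, and $X_i\not\subseteq X_k$ for $i>k$.
For a nonempty set $I\subseteq\{0,\ldots,r\}$ put
\[
  D_I=\Ds\Bigl(\bigcap_{i\in I}U_{X_i}\Bigr)=D\Bigl(\bigcap_{i\in I}\Ac_{X_i}\Bigr).
\]

\begin{definition}
Let $C_k$ be the \v Cech complex of $\Ds$ for the family $U_{X_k},\ldots,U_{X_r}$,
so that
\[
  C_k^q=\bigoplus_{I\subseteq\{k,\ldots,r\},\ |I|=q+1}D_I .
\]
Let $B_k\subseteq C_k$ be the subcomplex formed by the summands with $k\in I$.
\end{definition}

With $C_{r+1}=0$ we have exact sequences of complexes
\begin{equation}\label{eq:ses}
  0\to B_k\to C_k\to C_{k+1}\to0\qquad(0\leq k\leq r).
\end{equation}

We write an element of $B_k^q$ as an alternating function
$c(i_1,\ldots,i_q)\in D_{\{k,i_1,\ldots,i_q\}}$ of indices $i_\nu>k$. Up to an
overall sign, the differential is
\[
  (\delta c)(i_0,\ldots,i_q)
  =\sum_{\nu=0}^q(-1)^\nu c(i_0,\ldots,\widehat{i_\nu},\ldots,i_q).
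\]
So $B_k$ consists of $B_k^0=D(\Ac_{X_k})$ followed by the \v Cech complex of the
family $(U_{X_k\vee X_i})_{i>k}$. The union of this family is $L_{X_k}$: each
$X_k\vee X_i$ strictly contains $X_k$, and every flat strictly containing $X_k$ is
an $X_i$ with $i>k$. By Section~\ref{ssec:posets},
\begin{equation}\label{eq:HB}
  H^{i+1}(B_k)\simeq\wt H^i(L_{X_k},\Ds)\quad\text{for all } i.
\end{equation}

For $X\neq V$, a section of $\Ds$ over $L_X$ is determined by its value at $V$, so
$H^0(L_X,\Ds)=\bigcap_{Y\in L_X}D(\Ac_Y)$. This contains $D(\Ac_X)$. It equals
$D(\Ac_X)$ if $\codim X\geq2$, because then $\Ac_X\subseteq L_X$. Since also
$L_V=\emptyset$, we obtain
\begin{equation}\label{eq:low}
  \wt H^i(L_X,\Ds)=0\quad\text{if } i\leq0 \text{ and } i\neq\codim X-1 .
\end{equation}

\begin{lemma}\label{lem:key}
For every flat $X$ and every $i$, the module $\wt H^i(L_X,\Ds)$ is built from
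$S/\pp_X$. In particular, for $X=0$ it has finite dimension and is annihilated by a
power of $\mf$.
\end{lemma}

\begin{proof}
Let $X=X_k$ and $N=H^{i+1}(B_k)$. For $j>k$ let $Q_j$ be the product of the
$\alpha_H$ with $H\in\Ac_X\setminus\Ac_{X_j}$. By \eqref{eq:D} we have
$Q_jD_{I\cup\{j\}}\subseteq D_I$ whenever $k\in I$. Hence
\begin{equation}\label{eq:h}
  (hc)(i_1,\ldots,i_{q-1})=Q_j\,c(j,i_1,\ldots,i_{q-1})
\end{equation}
defines maps $h\colon B_k^q\to B_k^{q-1}$ for $q\geq1$; set $h=0$ on $B_k^0$. The
first term of $h\delta c$ is $Q_jc$, and its other terms cancel those of
$\delta hc$. Thus $h\delta+\delta h=Q_j$, and $Q_jN=0$.

Let $\qq$ be a prime ideal not containing $\pp_X$, and let $Y$ be the intersection
of those $H\in\Ac_X$ with $\alpha_H\in\qq$. Then $\pp_Y\subseteq\qq$, so
$Y\supsetneq X$. Therefore $Y=X_j$ for some $j>k$, and $Q_j\notin\qq$. This shows
that every prime containing all the $Q_j$ contains $\pp_X$. So a power of $\pp_X$
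annihilates $N$. As $N$ is finitely generated, this settles the case $X=0$.

In general, choose coordinates with $\pp_X=(x_1,\ldots,x_e)$ and put
$R=\KK[x_1,\ldots,x_e]$. For $\Bc\subseteq\Ac_X$, the map \eqref{eq:D} arises from
the corresponding map $R^\ell\to\bigoplus_{H\in\Bc}R/\alpha_HR$ by applying the exact
functor $-\otimes_RS$. Hence $B_k$ arises in the same way from a complex of finitely
generated $R$-modules, and $N=N'\otimes_RS$ for a finitely generated $R$-module
$N'\subseteq N$. A power of $(x_1,\ldots,x_e)$ annihilates $N'$, so $N'$ is built
from $R/(x_1,\ldots,x_e)$. Tensoring with $S$ gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Here $\Ac$ is essential, and we need Lemma~\ref{lem:key} only for $X=X_0=0$.
Write $N^i=H^i(L_0,\Ds)$. Then $N^0=D$ by \eqref{eq:low}. For $i>0$ the module $N^i$
is annihilated by a power of $\mf$, so it has no higher local cohomology. As
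$\ell\geq2$, \eqref{eq:tor} gives $N^i\otimes_SE=0$ and $\Tor_1^S(N^i,E)=0$.
Consequently the $\Tor$ term in (E) is zero, and
\begin{equation}\label{eq:T}
  T^n\simeq N^n\quad(n\neq\ell-1),\qquad
  T^{\ell-1}\simeq N^{\ell-1}\oplus(D\otimes_SE).
\end{equation}

\begin{proof}[Proof of part \textup{i)}]
Let $n>\ell-1$. The spaces $\Xf$ and $L_0$ are noetherian of dimension $\ell-1$, and
the cohomology of a noetherian space vanishes above its dimension
\cite[Thm.~III.2.7]{Har}. By \eqref{eq:T}, both sides of (K$_n$) are zero.

Now let $\Ac$ be locally free and $n<\ell-1$. By Lemma~\ref{lem:key}, the cohomology
of $B_0$ is supported at $\mf$. So, with $\Fs^q=\wt{B_0^{q+1}}$, the sequence
\[
  0\to\wt D\to\Fs^0\to\Fs^1\to\cdots
\]
of sheaves on $\Xf$ is exact. For $q\geq0$ the module $B_0^{q+1}$ is a finite direct
sum of modules $D(\Ac_Y)$ with $Y\in L_0$, hence free. Therefore
$H^0(\Xf,\Fs^q)=B_0^{q+1}$, and $H^j(\Xf,\Fs^q)=0$ for $0<j<\ell-1$.

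It follows that this resolution computes cohomology in degrees below $\ell-1$.
Explicitly, let $\Zs^q=\ker(\Fs^q\to\Fs^{q+1})$, so that $\Zs^0=\wt D$. For
$0<n<\ell-1$ the sequences $0\to\Zs^q\to\Fs^q\to\Zs^{q+1}\to0$ give
\begin{align*}
  H^n(\Xf,\Zs^0)&\simeq\cdots\simeq H^1(\Xf,\Zs^{n-1})\\
  &\simeq\coker\bigl(H^0(\Xf,\Fs^{n-1})\to H^0(\Xf,\Zs^n)\bigr)=H^{n+1}(B_0),
\end{align*}
which is $N^n$ by \eqref{eq:HB}. For $n=0$ we have
$H^0(\Xf,\Zs^0)=\ker(B_0^1\to B_0^2)=N^0$. By \eqref{eq:T}, this proves (K$_n$).
\end{proof}

\begin{proof}[Proof of part \textup{ii)}]
By (L1) and \eqref{eq:tor} we have $H^{\ell-1}(\Xf,\wt D)\simeq D\otimes_SE$. So a
sequence (E) exists if and only if
\[
  N^{\ell-1}\oplus(D\otimes_SE)\simeq D\otimes_SE .
\]
This holds if $N^{\ell-1}=0$. Conversely, suppose it holds. The form $x_1$ acts
surjectively on $D\otimes_SE$, hence on its direct summand $N^{\ell-1}$. It also acts
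nilpotently on $N^{\ell-1}$, so $N^{\ell-1}=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:filtration} and its corollaries}
\label{sec:filtration}

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
Let $d=\dim X_k$. By Lemmas~\ref{lem:key} and \ref{lem:built}\,i), the cohomology
modules of $B_k$ have local cohomology only in degree $d$. So (L4) and
\eqref{eq:HB} give
\begin{equation}\label{eq:piece}
  H^{n+1}_\mf(B_k)\simeq H^d_\mf\bigl(\wt H^{\,n-d}(L_{X_k},\Ds)\bigr),
\end{equation}
and this module is built from $E_{X_k}$.

We show by descending induction on $k$ that every $H^a_\mf(C_k)$ is built from
$E_{X_k},\ldots,E_{X_r}$. This is clear for $C_{r+1}=0$. Assume it for $C_{k+1}$.
As $X_i\not\subseteq X_k$ for $i>k$, Lemma~\ref{lem:built}\,ii) shows that all
connecting maps $H^a_\mf(C_{k+1})\to H^{a+1}_\mf(B_k)$ of \eqref{eq:ses} vanish.
Thus the sequences
\[
  0\to H^a_\mf(B_k)\to H^a_\mf(C_k)\to H^a_\mf(C_{k+1})\to0
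\]
are exact, which completes the induction.

The complex $C_0$ computes the cohomology of $\Ds$ on $L=U_{X_0}$, which is $D$ in
degree $0$ and zero elsewhere. Hence $H^{n+1}_\mf(C_0)\simeq H^{n+1}_\mf(D)$ by (L4).
Let $F_k$ be the kernel of the surjection
$H^{n+1}_\mf(C_0)\to H^{n+1}_\mf(C_{k+1})$. Then $F_k/F_{k-1}$ is the module
\eqref{eq:piece}. The remaining assertions follow from Lemmas~\ref{lem:key} and
\ref{lem:built}\,i), since each $E_X$ is nonzero and has infinite dimension for
$X\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pd}]
By (L2), $\pd D\leq p$ means that $H^{n+1}_\mf(D)=0$ for all $n<\ell-1-p$. By
Theorem~\ref{thm:filtration}, this means that $\wt H^i(L_X,\Ds)=0$ for all $X\in L$
and all $i<\codim X-1-p$. The conditions with $i\leq0$ always hold, by
\eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let $n<\ell-1$. By \eqref{eq:low}, flats of dimension at least $n$ contribute nothing
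in Theorem~\ref{thm:filtration}. Taking $n=-1$ and $n=0$ gives
$H^0_\mf(D)=H^1_\mf(D)=0$. So $H^0(\Xf,\wt D)=D$ by (L1), which is (K$_0$).

Let $0<n<\ell-1$. By \eqref{eq:T}, $T^n\simeq H^n(L_0,\Ds)\simeq F_0$ has finite
dimension, so a) implies b). If b) holds, no flat $X\neq0$ can contribute, which
gives c). If c) holds, only the flat $0$ contributes, so $H^n(\Xf,\wt D)\simeq F_0$,
which is a).

Suppose that the full statement of \cite[Thm.~1.1]{Mue} holds for $\Ac$. Then
$H^{\ell-1}(L_0,\Ds)=0$ by Theorem~\ref{thm:main}\,ii). By c) we have
$H^i(L_X,\Ds)=0$ for all $X\in L_0$ and $0<i<\codim X-1$. Let $Y\in L_0$. The flats
of $\Ac_Y$ are the $X\in L$ containing $Y$. For such $X$, the poset $L_X$ and the
sheaf on it are the same for $\Ac_Y$ as for $\Ac$. So $\Ac_Y$ is free, by
Corollary~\ref{cor:pd} with $p=0$. The converse is Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

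\begin{example}[Failure of (K$_2$)]\label{ex:four}
Let $S=\KK[x,y,z,w]$ and let $\Ac$ be defined by $xyz(x+y+z)w$. The elements of $D$
are the derivations
\[
  ax\,\partial_x+by\,\partial_y+cz\,\partial_z+ew\,\partial_w
  \quad\text{with}\quad ax+by+cz=f(x+y+z),
\]
where $a,b,c,e,f\in S$. Sending such a derivation to $(e,f,(a-f,b-f,c-f))$ shows
that $D\simeq S^2\oplus M$, where $M$ is defined by the exact sequence
\[
  0\to M\to S^3\xrightarrow{(x,y,z)}S\to\KK[w]\to0 .
\]
Since $H^i_\mf(S)=0$ for $i\leq3$, we get
\[
  H^2(\Xf,\wt D)\simeq H^3_\mf(M)\simeq H^1_\mf(\KK[w])=\KK[w^{\pm1}]/\KK[w].
\]
This module is not finitely generated. But $T^2=H^2(L_0,\Ds)$ is finitely generated,
being computed by a \v Cech complex of finitely generated modules. So (K$_2$) is
false. This argument does not depend on
Sections~\ref{sec:lattice}--\ref{sec:filtration}.

In fact $H^n(L_0,\Ds)=0$ for all $n>0$. Let $Y$ be the $w$-axis and $Z$ the
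hyperplane $w=0$. For $\Bc\subseteq\Ac$, the module $D(\Bc)$ is the direct sum of its
part in $S\partial_x+S\partial_y+S\partial_z$, which depends only on $\Bc\cap\Ac_Y$,
and its part in $S\partial_w$, which depends only on $\Bc\cap\Ac_Z$. The complex
$B_0$ splits accordingly. On the two summands we may use \eqref{eq:h} with $X_j=Y$
and $X_j=Z$, respectively, and with $1$ in place of $Q_j$. Hence $B_0$ is exact.

As $H^3_\mf(D)\neq0$, the arrangement is not free. So it is also a counterexample to
Theorems~1.3 and 1.5 and Corollary~1.6 of \cite{Mue}. In particular, local freeness
cannot be dropped from Yuzvinsky's criterion.
\end{example}

\begin{example}[Generic arrangements]
Let $\Ac$ be essential, and suppose that the forms $\alpha_H$, $H\in\Ac_X$, are
linearly independent for each $X\in L_0$. Then $\Ac$ is locally free. Let $\Gs_V$ be
the skyscraper sheaf on $L_0$ with value $S^\ell$ at the point $V$, and $\Gs_H$ the
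one with value $S/\alpha_HS$ at the point $H$. The map \eqref{eq:D} is surjective for
$\Bc=\Ac_X$ with $X\in L_0$, so
\[
  0\to\Ds\to\Gs_V\to\bigoplus_{H\in\Ac}\Gs_H\to0
\]
is a flasque resolution on $L_0$. Hence $H^n(L_0,\Ds)=0$ for $n\geq2$, and
\[
  H^1(L_0,\Ds)=\coker\Bigl(S^\ell\to\bigoplus_{H\in\Ac}S/\alpha_HS\Bigr).
\]
In degree zero this is the cokernel of a map $\KK^\ell\to\KK^{|\Ac|}$, so it is
nonzero when $|\Ac|>\ell$.

For $\ell\geq3$, Theorem~\ref{thm:main} shows that these arrangements satisfy the
full statement of \cite[Thm.~1.1]{Mue}. For $\ell=2$ it shows that (E) fails for
every arrangement of at least three lines, for instance for $xy(x+y)$.
\end{example}

\begin{example}[Failure of (E) in every dimension]
Let $\Ac$ be the essential braid arrangement, defined by
$\prod_ix_i\prod_{i<j}(x_i-x_j)$. Grade derivations by the degree of their
coefficients. Then $D\simeq S(-1)\oplus\cdots\oplus S(-\ell)$. For $X\neq0$, the
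arrangement $\Ac_X$ is a product of braid arrangements of smaller rank and an empty
arrangement, so $D(\Ac_X)$ is free with generators of degree less than $\ell$;
see \cite[Ch.~4]{OT}.

By (L3), $E$ is nonzero exactly in degrees $\leq-\ell$. So $H^\ell_\mf(D)$ is nonzero
in degree zero, while $H^\ell_\mf(D(\Ac_X))$ vanishes there for $X\neq0$. The
filtration in Theorem~\ref{thm:filtration} and the isomorphisms \eqref{eq:piece} are
graded, and the quotient belonging to $X$ is the same for $\Ac$ as for $\Ac_X$. Hence
only the flat $0$ can contribute to $H^\ell_\mf(D)$ in degree zero. Thus
$H^{\ell-1}(L_0,\Ds)\neq0$, and (E) fails although $\Ac$ is free.
\end{example}

\section{Concluding remarks}\label{sec:remarks}

The argument in \cite{Mue} breaks down at Proposition~4.5 there, which identifies
$H^{\ell-1}(\Xf,\Os_\Xf)$ with $S_{x_1\cdots x_\ell}/S$. The correct module is
\[
  E=S_{x_1\cdots x_\ell}\Big/\sum_{i=1}^\ell S_{x_1\cdots\widehat{x_i}\cdots x_\ell}.
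\]
The flatness hypothesis of the K\"unneth theorem is derived in
\cite[Prop.~5.3]{Mue} from the vanishing of $\Tor^S_j(E,-)$ for $j\geq2$. However,
$\Tor^S_\ell(E,\KK)\simeq\KK$ by \eqref{eq:tor}.

\bigskip

Our proofs use nothing about $D$ beyond its description as the kernel of
\eqref{eq:D}. For a multiarrangement with positive multiplicities $m(H)$, replace
$S/\alpha_HS$ by $S/\alpha_H^{m(H)}S$, and each factor $\alpha_H$ of $Q_j$ by
$\alpha_H^{m(H)}$. Sections~\ref{sec:lattice}--\ref{sec:filtration} then prove both
theorems and both corollaries in that setting.

\bigskip

Theorem~\ref{thm:main}\,ii) and the last two examples suggest a question.

\begin{problem}
Describe the arrangements with $H^{\ell-1}(L_0,\Ds)=0$. Is this property determined
by the lattice $L$?
\end{problem}

\end{document}
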